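# Exact asymptotics for proper powers along random walks on hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** De la Salle proved that a finitely supported symmetric random walk on a hyperbolic group, with spectral radius $\rho$, is a proper power at time $n$ with probability at most $P(n)\rho^n$ for some polynomial $P$. We determine the exact asymptotics. If the group is non-elementary and torsion-free and the walk is aperiodic, the probability is asymptotic to $\frac14\rho^n$, whatever the group and the walk. We also allow torsion and remove the symmetry assumption. For non-symmetric walks a second universal constant, $\frac12$, appears.

## 1. Introduction

Let $\Gamma$ be a non-elementary hyperbolic group. Let $\mu$ be a finitely supported probability measure whose support generates $\Gamma$ as a semigroup, and let $(g_n)$ be the random walk started at the identity $e$. We assume that the walk is aperiodic, which holds for instance if $\mu(e)>0$. With $\lambda$ the regular representation, put
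$$\rho=\lim_n\|\lambda(\mu)^n\|^{1/n},\qquad \rho_0=\lim_n \mathbf P(g_n=e)^{1/n}.$$
Then $\rho_0\le\rho<1$. If $\mu$ is symmetric, $\rho_0=\rho=\|\lambda(\mu)\|$. A *proper power* is an element $y^d$ with $d\ge2$.

**Previous results.** The bound
$$\mathbf P(g_n\text{ is a proper power})\le P(n)\rho^n,\qquad P\text{ a polynomial},\tag{1.1}$$
is an ingredient in proofs of strong convergence of random matrices. Results of this form are due to Friedman [Fr] for simple random walk on free groups, to Magee and de la Salle [MS] for symmetric walks on free groups, and to Magee, Puder and van Handel [MPH] for surface groups. See also [BJ] for free products of finite groups. The best general result I know is that of de la Salle [dlS], who proved (1.1) for symmetric walks on all hyperbolic groups and asked whether symmetry can be removed. (For elementary groups $\rho=1$ and (1.1) is trivial.)

**The new result.** Let $E$ be the maximal finite normal subgroup of $\Gamma$. Let $\pi:\Gamma\to\operatorname{Aut}(E)$ be the conjugation action and $A$ its image. Set
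$$\kappa=\frac1{|A|}\sum_{\varphi\in A}\frac1{\#\{a\in E:\varphi(a)=a^{-1}\}}.$$
Thus $\kappa=1$ whenever $E$ is trivial, in particular when $\Gamma$ is torsion-free.

**Theorem 1.** *Under the assumptions above,*
$$\lim_{n\to\infty}\frac{\mathbf P(g_n\text{ is a proper power})}{\rho^n}=\begin{cases}\kappa/4&\text{if }\rho_0=\rho\ \ (\text{in particular if }\mu\text{ is symmetric}),\\ \kappa/2&\text{if }\rho_0<\rho.\end{cases}$$
*The same holds with "square" in place of "proper power". The sequence $\rho^{-n}\,\mathbf P(g_n\text{ is a }d\text{-th power for some }d\ge3)$ is $O(n^{-1/2})$ in the first case and summable in the second.*

So the polynomial in (1.1) can be replaced by a constant, the limit is explicit, and symmetry is not needed.

We call the two cases *critical* and *subcritical*. The second does occur. On the free group $\langle a,b\rangle$, give mass $0.9$ to $a$ and $0.025$ to each of $e,a^{-1},b,b^{-1}$. Then $\rho\ge0.9$, while projecting to $\mathbf Z$ gives $\rho_0\le 2\sqrt{0.9\cdot0.025}+0.075=0.375$.

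**Method.** Let $G_r$ be the Green function, normalised so that $r=1$ corresponds to $1/\rho$. Sections 4–6 show that the generating function of the squares is asymptotic to $\frac\kappa2\frac{d}{dr}\log\|G_r\|_2^2$. This explains the universality: the limit depends only on $\kappa$ and on the exponent with which $\|G_r\|_2^2$ blows up. Sections 7 and 8 pass from generating functions to coefficients. In the critical case this uses a pointwise heat kernel bound, Theorem 7.2.

We rely on Gouëzel's results [Go]. The idea of factorising sums over triangles to obtain a differential relation comes from [GL, Go]. Other borrowed arguments are credited where they occur.

## 2. Preliminaries

Positive constants $c,C$ may change from line to line and depend on $\Gamma$ and $\mu$.

### Geometry

See [BH, GH] for the standard facts used here. Fix a finite symmetric generating set $S$ with $\operatorname{supp}\mu\subset S\cup\{e\}$. Write $d$ for the word metric, $|x|=d(e,x)$, and $\|x\|$ for the least length of a conjugate of $x$.

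The Gromov product $(x|y)_w$ differs from $d(w,[x,y])$ by a bounded amount. We put $(x|y)=(x|y)_e$. Fix an integer $\delta\geq1$ such that triangles are $\delta$-thin and
$$(x|y)_w\ge\min\{(x|z)_w,(z|y)_w\}-\delta.$$

For all small $\alpha>0$ there is a metric $d_\alpha$ on $\Gamma$ with $d_\alpha(x,y)\asymp e^{-\alpha(x|y)}$ for $x\ne y$. Its completion is the compact space $\bar\Gamma=\Gamma\cup\partial\Gamma$. The word "Lipschitz" refers to $d_\alpha$. Finite-index subgroups act minimally on the infinite set $\partial\Gamma$, and $E$ is the kernel of the action on $\partial\Gamma$.

**Lemma 2.1 (chains).** *Suppose $(x_{i-1}|x_{i+1})_{x_i}\le D$ for $0<i<k$, and $d(x_i,x_{i+1})>2D+3\delta$ for $0<i<k-1$. Then $(x_i|x_l)_{x_j}\le D+2\delta$ for all $i<j<l$.*

*Proof.* If $(x_i|x_j)_{x_{j-1}}\le D+\delta$ with $i<j-1$ and $j<k$, then $(x_i|x_{j-1})_{x_j}>D+2\delta$, and hyperbolicity gives $(x_i|x_{j+1})_{x_j}\le D+\delta$. By induction this last inequality holds for all $i<j<k$. Symmetrically, $(x_{j+1}|x_l)_{x_j}>D+2\delta$ for $l>j+1$. Apply hyperbolicity once more. ∎

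### Green functions

Put $q_n(x)=\rho^{-n}\mathbf P(g_n=x)$ and
$$G_z(x)=\sum_{n\ge0}q_n(x)z^n,\qquad G_z(x,y)=G_z(x^{-1}y),\qquad G=G_1.$$
A path $\omega$ with $|\omega|$ steps has weight $\operatorname{wt}(\omega)=\prod_i\rho^{-1}\mu(\omega_{i-1}^{-1}\omega_i)$ and $z$-weight $z^{|\omega|}\operatorname{wt}(\omega)$. So $G_z(x,y)$ is the total $z$-weight of the paths from $x$ to $y$.

The radius of convergence is $R=\rho/\rho_0$, and $G_R<\infty$ by non-amenability [Wo, Theorem 7.8]. Let $I=[\rho,r_*]$, where $r_*=1$ in the critical case and $r_*\in(1,R)$ is fixed in the subcritical case.

We use the following elementary facts [Go, §2.1], valid for $\rho\le r\le R$ (with $r<R$ in (2.2)):
$$G_r(x,y)\le C^{d(x,x')+d(y,y')}G_r(x',y'),\qquad G_r(x)G_r(y)\le CG_r(xy),\tag{2.1}$$
$$\frac{d}{dr}\big(rG_r(x)\big)=\sum_yG_r(e,y)G_r(y,x).\tag{2.2}$$
Define
$$\eta(r)=\sum_xG_r(x)^2,\qquad \zeta(r)=\sum_xG_r(x)G_r(x^{-1})=\sum_n(n+1)q_n(e)r^n\ge1.$$
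By the definition of $\rho$, we have $\eta(r)<\infty$ for $r<1$.

**Lemma 2.2.** $\sup_k\sum_{|x|=k}G(x)^2<\infty$.

*Proof* (as in [Go, Lemma 2.5]). By [Go, Lemma 2.4], for all $x,y$ there is $a$ with $|a|\le C$ and $|xay|\ge|x|+|y|$. For $|x|=|y|=k$, the map $(x,y)\mapsto xay$ has uniformly bounded fibres, because $x$ is close to the $k$-th point of $[e,xay]$. By (2.1), the numbers $u_k(r)=\sum_{|x|=k}G_r(x)^2$ therefore satisfy $u_k(r)^2\le C\sup_ju_j(r)$. For $r<1$ this supremum is finite, hence at most $C$. Let $r\to1$. ∎

## 3. Ancona inequalities

Put
$$\theta_z(x,y)=\frac{G_z(x,y)}{G_z(x,e)G_z(e,y)},\qquad \Omega_D=\{(x,y)\in\Gamma^2:(x|y)\le D\}.$$

**Proposition 3.1.** *If $\alpha$ is small enough, then for every $D$ the function $\theta_r$ is bounded above, bounded away from $0$, and Lipschitz on $\Omega_D$, uniformly in $r\in I$.*

It suffices to prove
$$\Big|\log\frac{\theta_r(x,y)}{\theta_r(x',y)}\Big|\le C_De^{-c(x|x')}\qquad\text{for }(x,y),(x',y)\in\Omega_D,\tag{3.1}$$
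together with its analogue in the second variable. Indeed, $x'=e$ gives the two-sided bound. Moreover, if $(x,y)$ and $(x',y')$ are close points of $\Omega_D$, then $(x',y)\in\Omega_{D+\delta}$, so we may change one variable at a time.

### The critical case

We use two results of Gouëzel, neither of which assumes symmetry. In our normalisation they read as follows.

* [Go, Lemma 2.7]. Suppose that for every $K$, all large $n$, and all $x,y$ with $(x|y)=0$ and $|x|,|y|\in[n,100n]$, the paths from $x$ to $y$ that stay in $\{|a|\ge n\}$ have total weight at most $K^{-n}$. Then the *strong uniform Ancona inequalities* hold. That is, uniformly in $r\in I$, $\theta_r$ is bounded on each $\Omega_D$, and
$$\frac{G_r(x,y)G_r(x',y')}{G_r(x',y)G_r(x,y')}=1+O(e^{-cm})$$
whenever a segment of length $m$ separates $\{x,x'\}$ from $\{y,y'\}$ in an approximating tree.
* [Go, Theorem 3.1]. These inequalities imply $\frac{d}{dr}G_r(e)\sim c(1-r)^{-1/2}$ as $r\to1$.

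Together with (2.1), the strong uniform Ancona inequalities give (3.1). For symmetric $\mu$, the hypothesis of the first result is [Go, Lemma 2.6]. In general we verify it by a version of Gouëzel's barrier argument.

Let $F=d_\alpha(x,\cdot)/d_\alpha(x,y)$. This function is $C$-Lipschitz, with $F(x)=0$ and $F(y)=1$, and one step to or from $a$ changes it by at most $C_0e^{-\alpha|a|}$. Fix $N$, and choose independent uniform $t_i\in[\frac{2i-1}{2N+1},\frac{2i}{2N+1}]$ for $1\le i\le N$.

Cut each path at its first vertex $a_i$ with $F(a_i)\ge t_i$. Then $0\le F(a_i)-t_i\le C_0e^{-\alpha|a_i|}$. For large $n$ this forces $F(a_{i+1})-F(a_i)\ge1/(4N+2)$, so $(a_i|a_{i+1})\le D_N$ for a constant $D_N$. Averaging over the $t_i$ bounds the total weight by $C_N\langle\xi,B^{N-1}\xi'\rangle$, where
$$\xi(a)=G(x,a)e^{-\alpha|a|/2},\qquad\xi'(a)=G(a,y)e^{-\alpha|a|/2},$$
$$B(a,b)=G(a,b)\,e^{-\alpha(|a|+|b|)/2}\,\mathbf 1\{|a|,|b|\ge n,\ (a|b)\le D_N\}.$$
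Lemma 2.2 gives $\|\xi\|_2,\|\xi'\|_2\le Ce^{50\alpha n}$.

Given $g$, at most $C_N(1+|g|)$ pairs in the support of $B$ satisfy $a^{-1}b=g$, since $a^{-1}$ must be close to $[e,g]$. These pairs have $|a|+|b|\ge n+|g|/2$. By Lemma 2.2, the Hilbert–Schmidt norm of $B$ is at most $C_Ne^{-\alpha n/2}$. The total weight is thus at most $C_Ne^{(100-(N-1)/2)\alpha n}$. Since $N$ is arbitrary, the hypothesis holds.

### The subcritical case

For fixed $r$, inequalities of this kind go back to [An, INO]. We give a direct proof that is uniform in $r$ and also applies to complex parameters.

**Lemma 3.2.** *In the subcritical case, for $s,t\in S$, $x\in\Gamma$ and complex $z$ with $|z|\in I$,*
$$|G_z(sxt)G_z(x)-G_z(sx)G_z(xt)|\le Ce^{-c|x|}G_{|z|}(x)^2.$$

*Proof.* Let $r=|z|$ and $n=|x|$. We may assume that $n$ is large. Fomin's identity [Fo, Theorem 6.1] states that $\det(G_z(a_i,b_j))_{i,j\le2}$ is the signed sum, over permutations $\sigma$, of the $z$-weights of the pairs of paths $\omega_i:a_i\to b_{\sigma(i)}$ such that $\omega_2$ avoids the loop erasure $\gamma$ of $\omega_1$. We apply it with $\{a_1,a_2\}=\{e,s^{-1}\}$ and $\{b_1,b_2\}=\{x,xt\}$.

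By (2.1), paths from $a_i$ to $b_j$ of length greater than $Mn$ have total $r$-weight at most $(r_*/R)^{Mn}G_R(a_i,b_j)\le e^{-n}G_r(x)$, if $M$ is a large constant. So we may assume that both paths, and hence $\gamma$, have length at most $Mn$.

Any such path passes within a bounded distance of at least three quarters of the vertices of $[e,x]$. To see this, cut it into at most $2Mn/D+1$ pieces of length at most $D/2$. A piece containing a point at distance greater than $D$ from $[e,x]$ has nearest-point projection of diameter at most $C$, with $C$ independent of $D$. The projection of the whole path is $C$-dense in $[e,x]$. Taking $D$ large proves the claim.

Fix $\omega_1$. By the claim, for each $\omega_2$ avoiding $\gamma$ we can select $m=\lfloor cn\rfloor$ times, more than $\ell$ apart, at each of which we can insert a loop of positive weight and length at most $\ell$ that meets $\gamma$. Here $\ell$ is a constant.

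Insert loops at any $k$ of these times. This multiplies the $r$-weight by at least $C^{-k}$. The visits of the new path to $\gamma$ form $k$ separate clusters in time, one for each loop. Hence the new path determines $\omega_2$ and the chosen times up to $(\ell+1)^{2k}$ possibilities. The paths $\omega_2$ avoiding $\gamma$ therefore have total $r$-weight at most
$$C^{k+1}\binom mk^{-1}G_r(x)\le C\,(Ck/m)^kG_r(x).$$
Take $k=\lfloor m/(2C)\rfloor$ and sum over $\omega_1$. ∎

By Lemma 3.2 and (2.1), for $z\in I$,
$$\Big|\log\frac{G_z(sxt)G_z(x)}{G_z(sx)G_z(xt)}\Big|\le Ce^{-c|x|}.\tag{3.2}$$
The quotient in (3.1) equals $G_r(x,y)G_r(x',e)/(G_r(x',y)G_r(x,e))$. It telescopes into a product of quotients of the form (3.2), one for each pair consisting of an edge of $[x,x']$ and an edge of $[e,y]$.

For $a\in[x,x']$ and $b\in[e,y]$, thinness of triangles gives $(a|b)\le D+\delta$, so $d(a,b)\ge|a|+|b|-2D-2\delta$. The triangle inequality gives $\sum_{a\in[x,x']}e^{-c|a|}\le Ce^{-c(x|x')}$. Summing (3.2) proves (3.1). The second variable is treated in the same way, and Proposition 3.1 follows. ∎

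### Consequences

We now fix $\alpha$. In both cases, for $r\in I$,
$$G_r(x,y)\le C_D\,G_r(x,p)G_r(p,y)\qquad\text{if }(x|y)_p\le D.\tag{3.3}$$
Also, as $r\to1$,
$$\zeta(r)\sim c(1-r)^{-1/2}\quad\text{(critical)},\qquad\zeta(r)\to\zeta(1)\le\zeta(r_*)<\infty\quad\text{(subcritical)}.\tag{3.4}$$
For any $x,y$, choose $p\in[e,x]$ close to both $[e,y]$ and $[y,x]$. By (3.3) and (2.1), $G_r(e,y)G_r(y,x)\le CG_r(x)G_r(p,y)G_r(y,p)$. Summing over $y$ and $p$ and using (2.2) gives
$$0\le\frac{d}{dr}\log G_r(x)\le C(1+|x|)\zeta(r).\tag{3.5}$$

**Lemma 3.3.** *$\eta(r)\to\infty$ as $r\uparrow1$.*

*Proof.* Otherwise $u_k=\sum_{|x|=k}G(x)^2$ tends to $0$. By (3.3), $u_{k+l}\le Cu_ku_l$, so $u_k$ decays exponentially. Hyperbolic groups have the rapid decay property [dlH]: $\|\lambda(f)\|\le C(1+k)^C\|f\|_2$ for $f$ supported in the ball of radius $k$. Hence $\lambda(G)$ is bounded. Since $0\le(n+1)q_n\le G*G$, we get $\|\lambda(q_n)\|\to0$. But $\lambda(q_1)$ has spectral radius $1$, a contradiction. ∎

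## 4. Boundary measures

Let $m_r^+,m_r^-,m_r^0$ be the probability measures on $\Gamma$ proportional to
$$G_r(x)^2,\qquad G_r(x^{-1})^2,\qquad G_r(x)G_r(x^{-1}).$$
Their normalising constants are $\eta,\eta,\zeta$.

**Proposition 4.1.** *As $r\uparrow1$, these measures converge weakly on $\bar\Gamma$ to measures $\nu^+,\nu^-,\nu^0$ whose supports contain $\partial\Gamma$. The law of $(x^{-1},x,\pi(x))$ under $m_r^+$ converges to the product of $\nu^-$, $\nu^+$ and the uniform measure on $A$.*

*Proof.* For $m^0_r$ in the subcritical case the limit is $m_1^0$, which has full support. In all other cases the normalising constant diverges, so limit measures live on $\partial\Gamma$. We then argue as in Patterson–Sullivan theory [Co].

Let $H_r$ be the relevant weight, and put $J_r(a,x)=H_r(a^{-1}x)/H_r(x)$. This is a product of two factors, each of the form $\theta_r(a,x)G_r(a,e)$ or $\theta_r(x,a)G_r(e,a)$. By Proposition 3.1, it extends to a positive continuous function of $(r,x)\in I\times\bar\Gamma$.

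For a finite-index subgroup $N$, call a finite positive measure $\sigma$ on $\partial\Gamma$ *$N$-conformal* if $a_*\sigma=J_1(a,\cdot)\sigma$ for all $a\in N$. Every limit measure is $\Gamma$-conformal. By minimality, nonzero $N$-conformal measures have full support.

*Uniqueness.* We claim that any two nonzero $N$-conformal measures $\sigma,\sigma'$ are proportional. Let $O(a)$ be the set of boundary points in the closure of $\{x:(e|x)_a\le D\}$. By (2.1) and (3.3), $J_1(a,\cdot)\asymp_D1/H_1(a)$ on $O(a)$. The complement of $a^{-1}O(a)$ in $\partial\Gamma$ has diameter at most $Ce^{-\alpha D}$. So for $D$ large, $\sigma(a^{-1}O(a))$ and $\sigma'(a^{-1}O(a))$ are bounded below uniformly in $a$. Conformality gives
$$\sigma(O(a))\asymp H_1(a)\asymp\sigma'(O(a))\qquad(a\in N).$$
Take $D$ so large that $N$ is also $D$-dense in $\Gamma$. The sets $O(a)$ with $a\in N$ and $\big||a|-k\big|\le D$ cover $\partial\Gamma$ with multiplicity bounded independently of $k$. Their diameters tend to $0$ as $k\to\infty$. Thus $\sigma'(F)\le C\sigma(U)$ whenever $F\subset U$ with $F$ compact and $U$ open, and so $\sigma'\le C\sigma$.

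If $\sigma\neq\sigma'$ were both probability measures, the positive and negative parts of $\sigma-\sigma'$ would be nonzero, $N$-conformal and mutually singular. This contradicts what we have just shown. The claim follows, and with it the first assertion.

*Independence.* Let $\Theta$ be a limit of the laws of $(x^{-1},x,\pi(x))$. Let $\psi\ge0$ and $f$ be continuous on $\bar\Gamma$, and let $\varphi\in A$ and $a\in\Gamma$. Substitute $y=ax$ in the sums defining $\Theta$. Since $\psi(y^{-1}a)-\psi(y^{-1})\to0$ as $|y|\to\infty$, we obtain
$$\Theta\big(\psi\otimes(f\circ a)\otimes\mathbf 1_\varphi\big)=\Theta\big(\psi\otimes fJ_1(a,\cdot)\otimes\mathbf 1_{\pi(a)\varphi}\big).$$
Uniqueness for $N=\ker\pi$ shows that $\Theta(\psi\otimes f\otimes\mathbf 1_\varphi)=c_\varphi(\psi)\nu^+(f)$ for some number $c_\varphi(\psi)$. Taking $f=1$ and arbitrary $a$ shows that $c_\varphi(\psi)$ does not depend on $\varphi$. Finally, $\sum_\varphi c_\varphi(\psi)=\nu^-(\psi)$. ∎

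**Lemma 4.2.** *(a) $G(x)\le Ce^{-c|x|}$. (b) If $a\notin E$, then $\sum G(h)^2<\infty$, where the sum is over all $h$ with $h^{-1}ah=a^{-1}$.*

*Proof.* Let $U\subset\bar\Gamma$ be an open set meeting $\partial\Gamma$, and suppose that multiplication $X\times(U\cap\Gamma)\to\Gamma$ is at most $k$-to-one. By (2.1), $m_r^+(U)\sum_{x\in X}G_r(x)^2\le Ck$. Letting $r\to1$ gives
$$\sum_{x\in X}G(x)^2\le Ck/\nu^+(U).\tag{4.1}$$

(a) Fix three such open sets $U_i$ with disjoint closures. There is $D$ such that, for each $y$, at most one $U_i$ contains an element $g$ with $(y|g)>D$. So for each vertex $p\in[e,x]$, some $U_i$ satisfies $(p^{-1}|g)\le D$ and $(p^{-1}x|g)\le D$ for all $g\in U_i\cap\Gamma$. For these $g$,
$$(pg|x)=|p|-(p^{-1}|g)+(p^{-1}x|g),$$
so $pg$ determines $|p|$ up to an error $D$. Applying (4.1) for each $i$ gives $\sum_{p\in[e,x]}G(p)^2\le C$.

By (3.3) and Lemma 2.2, $G(x)\le CG(p)$ for each such $p$. Hence $G(x)\to0$ as $|x|\to\infty$, and (3.3) upgrades this to exponential decay.

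(b) The set in question is empty or a coset of the centraliser $X$ of $a$. By (2.1), it suffices to treat $X$. Boundary points in the closure $\bar X$ are fixed by $a$, so we can choose $U$ with closure disjoint from $\bar X$. Then $(x|g)\le D$ on $X\times(U\cap\Gamma)$ for some $D$. If $xg=g'$ with $x\in X$ and $g,g'\in U\cap\Gamma$, then $|x|=(x|g')+(x^{-1}|g)\le2D$. So multiplication has bounded fibres, and (4.1) applies. ∎

## 5. Reduction to a weighted count of squares

Let $Z_D$ be the set of triples in $\Gamma^3$ whose three pairwise Gromov products are at most $D$. These are the triples for which $e$ is an approximate centre. Fix $D_0$ so that every triple has a left translate in $Z_{D_0}$, and so that the closure of $Z_{D_0}$ meets $(\partial\Gamma)^3$. Put $D_1=D_0+2\delta$.

**Lemma 5.1.** *There is a Lipschitz function $\chi:\Gamma^3\to[0,1]$, vanishing outside $Z_{D_1}$ and bounded away from $0$ on $Z_{D_0}$, such that $\sum_{u\in\Gamma}\chi(u\mathbf x)=1$ for all $\mathbf x\in\Gamma^3$.*

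*Proof.* By hyperbolicity, $Z_{D_0}$ is at positive $d_\alpha$-distance from the complement of $Z_{D_1}$. Choose a Lipschitz $\chi_0:\Gamma^3\to[0,1]$ equal to $1$ on the first set and to $0$ on the second. Put $\chi(\mathbf x)=\chi_0(\mathbf x)/\sum_u\chi_0(u\mathbf x)$. Two approximate centres of a triple are at bounded distance, so the denominator may be replaced by $\max\{1,\sum_{|u|\le C}\chi_0(u\mathbf x)\}$. All the properties follow. ∎

**Lemma 5.2.** *There is $D_2\ge D_1$ such that, if $\|h\|$ is large enough and $(h^{-1}u,u,hu)\in Z_{D_1}$, then $(h^{-1},u,h)\in Z_{D_2}$.*

*Proof.* Let $\gamma:[0,\ell]\to\Gamma$ be a geodesic from $u$ to $hu$. Both $(u|hu)_e$ and $(u|hu)_h$ are at most $D_1$, and $d(u,e)=d(h,hu)=|u|$. So $e$ and $h$ are within bounded distance of $\gamma(t)$ and $\gamma(\ell-t)$ respectively, where $t=\min\{|u|,\ell\}$.

The geodesics $h\gamma(s)$ and $\gamma(\ell-s)$, for $0\le s\le t$, both start at $hu$ and end near $h$, so they stay close. If $t\ge\ell/2$, it follows that $h$ moves $\gamma(\lfloor\ell/2\rfloor)$ by a bounded amount. This is excluded when $\|h\|$ is large.

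Hence $t<\ell/2$, and $u,e,h,hu$ lie in this order along $\gamma$, up to bounded error. Thus $(h|u)$ and $(h^{-1}|u)=(e|hu)_h$ are bounded. Finally,
$$(h^{\pm1}u\,|\,h^{\pm1})=|h|-(h^{\mp1}|u)\tag{5.1}$$
is large, so $(h^{-1}u|hu)\le D_1$ gives $(h^{-1}|h)\le D_1+2\delta$. ∎

Fix $L$, large in terms of the preceding constants, and put
$$Y=\{y:\|y\|\ge L\},\qquad Y_0=\{h\in Y:(h^{-1}|h)\le D_2\}.$$
If $(h^{-1}|h)\le D_2$ and $|h|\ge L$, Lemma 2.1 gives
$$\|h\|\ge\tau(h):=\lim_k|h^k|/k\ge|h|-2D_2-4\delta.\tag{5.2}$$

Let $f\ge0$ be a class function. Insert $1=\sum_u\chi(uy^{-1},u,uy)$ and substitute $h=uyu^{-1}$ to obtain
$$\sum_{y\in Y}f(y)G_r(y^d)=\sum_{h\in Y}\sum_{u\in\Gamma}f(h)\,\chi(h^{-1}u,u,hu)\,G_r(u,h^du).\tag{5.3}$$
For a nonzero term, Lemma 5.2 shows that $h\in Y_0$ and that Lemma 2.1 applies to the chain $u,e,h,\dots,h^d,h^du$. By (3.3), for $\rho\le r\le1$,
$$G_r(u,h^du)\le C_1^{d+1}\,G_r(u,e)\,G(h)^d\,G_r(e,u),\tag{5.4}$$
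with $C_1$ independent of $L$. By Lemma 4.2(a), we may assume that $C_1G(h)\le\frac12$ on $Y$.

**Lemma 5.3.** *If $\mathcal C$ is the conjugacy class of $y$ and $\rho\le r<1$, then $\sum_{x\in\mathcal C}G_r(x)\le Ce^{-c\|y\|}\zeta(r)$.*

*Proof.* We use the decomposition of [dlS, Lemma 2.2]. Let $M=7\delta+4$. If $\|y\|\le M$, let $\mathcal P=\{h\in\mathcal C:|h|\le M\}$. Otherwise let $\mathcal P$ consist of the cyclic permutations of one shortest word representing an element of $\mathcal C$. In either case $|\mathcal P|\le C(1+\|y\|)$, and each $h\in\mathcal P$ has a geodesic word whose cyclic permutations all lie in $\mathcal P$.

Write $x\in\mathcal C$ as $u^{-1}hu$ with $h\in\mathcal P$ and $|u|$ minimal. Suppose $u\ne e$. Minimality gives $|h|\ge M-1$. It also gives $d(p,u)\ge|u|$, that is $(p|u)\le|p|/2$, for every prefix $p$ of the word for $h$ or of its inverse. Taking $|p|=2\delta+2$ yields $(h^{\pm1}|u)\le2\delta+1$.

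Lemma 2.1 and (3.3) now give $G_r(x)\le CG_r(u,e)G(h)G_r(e,u)$, which is also true if $u=e$. Sum over $u$ and $h$, and use Lemma 4.2(a). ∎

Define class functions
$$N(y)=\#\{y'\in Y:y'^2=y^2\},\qquad w(y)=\frac1{\#\{a\in E:y^{-1}ay=a^{-1}\}}.$$
The function $w$ factors through $\pi$, and its mean over $A$ is $\kappa$.

**Lemma 5.4.** *$N$ is finite on $Y$, and $\sum G(h)^2<\infty$, where the sum is over the $h\in Y_0$ with $w(h)\neq1/N(h)$.*

*Proof.* Let $h\in Y_0$ and $g^2=h^2$. We first show that $d(g,h)\le C$.

By Lemma 2.1, $(h^{-2k}|h^{2k})_p\le D_2+2\delta$ for $p=e,h,h^2$. Since $g$ commutes with $h^2$, also $(h^{-2k}g|h^{2k}g)_g\le D_2+2\delta$. The distance $d(h^{\pm2k}g,h^{\pm2k})=|g|$ does not depend on $k$, so $(h^{-2k}|h^{2k})_g\le D_2+4\delta$ for large $k$.

Thus $e,h,h^2,g$ all lie within a distance of one geodesic that is bounded independently of $L$. Each of $g$ and $h$ is equidistant from $e$ and $h^2$, and $|h^2|\ge2L-2D_2$ is large. Hence both are near the midpoint of $[e,h^2]$, as claimed. Every element of $Y$ is conjugate into $Y_0$, so $N$ is finite.

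Now $(ha)^2=h^2$ if and only if $h^{-1}ah=a^{-1}$, and we have shown that this forces $|a|\le C$. By Lemma 4.2(b), outside a set of $h$ on which $G^2$ is summable, all solutions $a$ belong to $E$. By (5.2), for all but finitely many $h\in Y_0$ the roots $ha$ all lie in $Y$, because $\tau(ha)=\tau(h)$. When both statements hold, $N(h)=1/w(h)$. ∎

Put $\phi(x)=\sum_{y\in Y,\ y^2=x}w(y)$.

**Proposition 5.5.** *Let $\mathcal X$ be the set of squares or the set of proper powers, and let $\mathcal X_3=\{y^d:y\in\Gamma,\ d\ge3\}$. For $\rho\le r<1$,*
$$\sum_x\big(\mathbf 1_{\mathcal X_3}(x)+|\mathbf 1_{\mathcal X}(x)-\phi(x)|\big)G_r(x)\le C\zeta(r).$$

*Proof.* A power of an element outside $Y$ is conjugate to $b^d$ for one of the finitely many $b$ with $|b|<L$. If $b$ has finite order, this gives finitely many conjugacy classes. Otherwise $\|b^d\|\ge d\tau(b)$ with $\tau(b)>0$. By Lemma 5.3, all these powers together contribute $O(\zeta(r))$.

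By (5.3), (5.4), Lemma 2.2 and Lemma 4.2(a),
$$\sum_{d\ge3}\sum_{y\in Y}G_r(y^d)\le C\zeta(r)\sum_hG(h)^3\le C\zeta(r).$$

It remains to compare $\phi$ with the indicator function of $\{y^2:y\in Y\}$, which is $x\mapsto\sum_{y\in Y,\,y^2=x}1/N(y)$. Apply (5.3) and (5.4) with $d=2$ and $f=|w-1/N|$, and use Lemma 5.4. ∎

## 6. The universal constant

Set
$$a_n=\sum_x\phi(x)q_n(x),\qquad T(z)=\sum_na_nz^n=\sum_{y\in Y}w(y)G_z(y^2).$$

**Proposition 6.1.** *As $r\uparrow1$, $(1-r)T(r)$ tends to $\kappa/4$ in the critical case and to $\kappa/2$ in the subcritical case.*

*Proof.* Define
$$V_r(x_1,x_2,x_3)=\chi(x_1,x_2,x_3)\,\theta_r(x_1,x_2)\,\theta_r(x_2,x_3)\,\theta_r(x_1,x_3).$$
By Proposition 3.1, $V_r$ is bounded and Lipschitz uniformly in $r$, so it extends continuously to $I\times\bar\Gamma^3$. Put
$$v=\int V_1\,d(\nu^-\otimes\nu^0\otimes\nu^+).$$
The choice of $D_0$ and Proposition 4.1 give $v>0$. We evaluate two different sums in terms of $v$ and then eliminate it.

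*Triangles.* By (2.2),
$$\eta+\tfrac r2\eta'=\sum_{x,y}G_r(e,x)G_r(x,y)G_r(e,y).$$
Insert $1=\sum_u\chi(u,ux,uy)$. The right side becomes
$$\sum_{x_1,x_2,x_3}\chi(x_1,x_2,x_3)G_r(x_1,x_2)G_r(x_2,x_3)G_r(x_1,x_3)=\eta^2\zeta\int V_r\,d(m_r^-\otimes m_r^0\otimes m_r^+).$$
Since $\eta\to\infty$ and $\zeta\ge1$, it follows that $-(1/\eta)'\sim2v\zeta$. Integrating,
$$\frac1{\eta(r)}\sim2v\int_r^1\zeta(s)\,ds.\tag{6.1}$$

*Squares.* By left invariance and the definition of $\theta_r$,
$$G_r(u,h^2u)=G_r(h^{-1}u,hu)=\theta_r(h^{-1}u,hu)\,G_r(u,h)\,G_r(h^{-1},u).$$
Therefore (5.3) reads
$$T(r)=\sum_{h,u}w(h)\,W_r(h,u)\,G_r(h)^2\,G_r(u)G_r(u^{-1}),\tag{6.2}$$
where
$$W_r(h,u)=\mathbf 1_Y(h)\,\chi(h^{-1}u,u,hu)\,\theta_r(h^{-1},u)\,\theta_r(u,h)\,\theta_r(h^{-1}u,hu).$$
We claim that, uniformly in $u$ and $r$,
$$W_r(h,u)=V_r(h^{-1},u,h)+O(e^{-\alpha|h|}).\tag{6.3}$$
By Lemma 5.2, $W_r(h,u)$ and $V_r(h^{-1},u,h)$ are both bounded, and both vanish unless $(h^{-1},u,h)\in Z_{D_2}$. Suppose that this condition holds and that $|h|$ is large. Then $h\in Y$ by (5.2). By (5.1), $d_\alpha(h^{\pm1}u,h^{\pm1})\le Ce^{-\alpha|h|}$ and $(h^{-1}u|hu)\le D_2+2\delta$. The Lipschitz bounds on $\chi$ and $\theta_r$ now give (6.3).

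By (6.2), (6.3) and Proposition 4.1, $T(r)\sim\kappa v\,\eta(r)\zeta(r)$. Combined with (6.1), this gives
$$T(r)\sim\frac\kappa2\cdot\frac{\zeta(r)}{\int_r^1\zeta(s)\,ds}.$$
The proposition now follows from (3.4). ∎

## 7. Complex parameters and the critical case

**Lemma 7.1.** *Let $K$ be the closed unit disc in the critical case, and any compact subset of it not containing $1$ in the subcritical case. There is $c>0$ such that*
$$|G_z(x)|\le G(x)\exp\big(-c(1+|x|)|1-z|^{1/2}\big)\qquad(z\in K,\ x\in\Gamma).$$

*Proof.* Write $\varepsilon=|1-z|^{1/2}$. In both cases, (3.4) and (3.5) give
$$G_r(x)\ge G(x)\exp\big(-C(1+|x|)\sqrt{1-r}\big)\qquad(\rho\le r\le1).\tag{7.1}$$
With $r=1-\frac{1-\rho}2|1-z|$, we have $|1-z^n|\le\min\{2,n|1-z|\}\le C(1-r^n)$. Hence
$$|G(x)-G_z(x)|\le C(1+|x|)\,\varepsilon\,G(x).\tag{7.2}$$

*Step 1: $|G_z(e)|\le G(e)e^{-c\varepsilon}$ on $K$.* Aperiodicity gives $|G_z(e)|<G(e)$ for $z\ne1$. By compactness, only the critical case with $z$ near $1$ needs proof.

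There, (3.4) and Karamata's theorem [Ko] give $\sum_{n\le N}(n+1)q_n(e)\sim c\sqrt N$. So $\sum_{N/2<n\le N}q_n(e)\ge cN^{-1/2}$ for large $N$. Write $z=e^{-s+it}$ with $s,t$ small, and take $N=1/\max\{s,|t|\}\asymp\varepsilon^{-2}$. Then $1-\operatorname{Re}z^n\ge c$ for $N/2<n\le N$. Therefore $\operatorname{Re}(G(e)-G_z(e))\ge c\varepsilon$. Together with (7.2), this gives $|G_z(e)|^2\le G(e)^2-c\varepsilon+C\varepsilon^2$, as required.

*Step 2: loop erasure.* We use the standard formula [LL, Chapter 9]
$$G_z(x)=\sum_\gamma z^{|\gamma|}\operatorname{wt}(\gamma)\exp\Big(\sum_{\omega\text{ meets }\gamma}\frac{z^{|\omega|}\operatorname{wt}(\omega)}{|\omega|}\Big).\tag{7.3}$$
Here $\gamma$ runs over self-avoiding paths from $e$ to $x$, and $\omega$ runs over rooted loops of positive length.

To recall the proof, cutting a path at its last visits to the vertices of its loop erasure $\gamma$ produces factors $(1-U_i(z))^{-1}$. Here $U_i(z)$ is the $z$-weight of first-return loops at $\gamma_i$ avoiding $\gamma_0,\dots,\gamma_{i-1}$. By cyclic re-rooting, $\sum_kU_i(z)^k/k$ is the part of the exponent coming from loops that meet $\gamma_i$ and avoid the earlier vertices. Everything converges absolutely because $G<\infty$.

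Define a positive measure on loops by
$$M_z(\omega)=\frac{\operatorname{wt}(\omega)}{|\omega|}\big(1-\operatorname{Re}z^{|\omega|}\big),$$
and let $\Lambda_a$ be the set of loops meeting $a$. The modulus of the $\gamma$-term of (7.3) is at most its value at $z=1$ multiplied by $\exp(-M_z(\bigcup_{a\in\gamma}\Lambda_a))$.

*Step 3: inclusion–exclusion.* By (7.3) with $x=e$ and by Step 1,
$$M_z(\Lambda_a)=\log\big(G(e)/|G_z(e)|\big)\ge c_0\varepsilon.$$
A loop meeting both $a$ and $b$ can be re-rooted at $a$ and cut at $b$. Hence, by (7.2) and Lemma 4.2(a),
$$M_z(\Lambda_a\cap\Lambda_b)\le\operatorname{Re}\big(G(a,b)G(b,a)-G_z(a,b)G_z(b,a)\big)\le C\varepsilon e^{-c\,d(a,b)}.$$
Fix a large integer $m$, and let $k=\lfloor|x|/m\rfloor$. Choose vertices $b_0,\dots,b_k$ of $\gamma$ with $|b_j|=jm$. Then $d(b_i,b_j)\ge m|i-j|$, so
$$M_z\Big(\bigcup_j\Lambda_{b_j}\Big)\ge(k+1)\,\varepsilon\Big(c_0-C\sum_{i\ge1}e^{-cmi}\Big)\ge\frac{c_0}{2m}(1+|x|)\,\varepsilon.$$
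This bound does not depend on $\gamma$. Summing over $\gamma$ proves the lemma. ∎

**Theorem 7.2.** *In the critical case there are $b,C>0$ such that, for all $x\in\Gamma$, $|z|\le1$ and $n\ge2$,*
$$|G_z(x)|\le G_{1-b|1-z|}(x),\qquad q_n(x)+n\,|q_{n+1}(x)-q_n(x)|\le\frac Cn\,G_{1-b/(2n)}(x).$$

*Proof.* The first inequality follows from Lemma 7.1 and (7.1) when $b$ is small.

For the second, put $r_n=1-b/(2n)$ and consider the convolution powers
$$G_z^{*k}(x)=\sum_j\binom{j+k-1}{k-1}q_j(x)z^j.$$
Let $|z|=1-1/n$ and $r=1-b|1-z|$, so that $(1+r)/2\le r_n$. The first inequality, followed by a comparison of coefficients, gives
$$|G_z^{*k}(x)|\le G_r^{*k}(x)\le C_k(1-r)^{1-k}G_{(1+r)/2}(x)\le C_k'\,|1-z|^{1-k}G_{r_n}(x).$$
The integral of $|1-z|^{-2}$ over this circle is $O(n)$. Apply Cauchy's formula to the coefficient of $z^n$ in $G_z^{*3}(x)$, and to the coefficient of $z^{n+1}$ in $(1-z)G_z^{*4}(x)$. It shows that
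$$\binom{n+2}2q_n(x)\qquad\text{and}\qquad\binom{n+4}3\big(q_{n+1}(x)-q_n(x)\big)+\binom{n+3}2q_n(x)$$
are both $O(nG_{r_n}(x))$. The second inequality follows. ∎

**Proof of Theorem 1 in the critical case.** Multiply the second inequality of Theorem 7.2 by $\phi(x)$ and sum over $x$. By Proposition 6.1,
$$|a_{n+1}-a_n|\le Cn^{-2}\,T(r_n)=O(1/n).$$
The same proposition says that the series $a_0+\sum_n(a_{n+1}-a_n)$ is Abel summable to $\kappa/4$. Littlewood's Tauberian theorem [Ko] states that an Abel summable series with terms $O(1/n)$ converges to its Abel sum. Hence $a_n\to\kappa/4$.

By Theorem 7.2, Proposition 5.5 and (3.4),
$$\rho^{-n}\mathbf P(g_n\in\mathcal X_3)+\big|\rho^{-n}\mathbf P(g_n\in\mathcal X)-a_n\big|\le\frac Cn\zeta(r_n)=O(n^{-1/2}).\qquad∎$$

In the same way, Lemma 5.3 gives $\mathbf P(g_n\text{ is conjugate to }y)\le Ce^{-c\|y\|}n^{-1/2}\rho^n$ in the critical case. This sharpens the polynomial bound of [dlS, Lemma 2.4].

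## 8. The subcritical case

Letting $r\to1$ in Proposition 5.5 shows that $\rho^{-n}\mathbf P(g_n\in\mathcal X_3)$ and $|\rho^{-n}\mathbf P(g_n\in\mathcal X)-a_n|$ are summable. It remains to prove that $a_n\to\kappa/2$.

In a nonzero term of (5.3) with $d=2$, Lemma 2.1 gives $d(u,h^2u)\ge2|h|-C$. Let $K$ be a compact subset of $\{|z|\le1\}\setminus\{1\}$. By Lemma 7.1 and (5.4), the series $\sum_{y\in Y}w(y)G_z(y^2)$ is dominated on $K$ by $C\zeta(1)\sum_hG(h)^2e^{-c|h|}$, which is finite. So $T$ extends continuously to $\{|z|\le1\}\setminus\{1\}$.

We show below that $T$ extends meromorphically to a neighbourhood of $1$. Proposition 6.1 then implies that $T(z)-\frac{\kappa}{2(1-z)}$ is continuous on the closed unit disc. Its coefficients $a_n-\kappa/2$ tend to $0$ by the Riemann–Lebesgue lemma, which completes the proof of Theorem 1.

Throughout, $\mathbb D$ is a small disc centred at $1$, which we shrink as needed.

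**Step 1: $G_z(x)\ne0$, and (3.2) holds, for $z\in\mathbb D$.** Put $\hat G=G_z/G$ and
$$\Delta_z(s,x,t)=\hat G(sxt)\hat G(x)-\hat G(sx)\hat G(xt).$$
By (3.5), $G_{|z|}(x)\le G(x)e^{C|z-1|(1+|x|)}$. Lemma 3.2, together with (3.2) at $z=1$, therefore gives $|\Delta_z|\le Ce^{-4\beta|x|}$ on a small disc, for some $\beta>0$. Since $\Delta_1=0$, the Schwarz lemma improves this to
$$|\Delta_z(s,x,t)|\le C|z-1|e^{-4\beta|x|}.\tag{8.1}$$

We prove by induction on $|y|$ that $|\hat G(y)|\ge e^{-\beta(1+|y|)}$ on a fixed smaller disc. This is clear for $y=e$. For a geodesic word $y=s_1\cdots s_n$, set
$$R_i=\hat G(s_i\cdots s_n)/\hat G(s_i\cdots s_{n-1}).$$
With $x=s_{i+1}\cdots s_{n-1}$, the induction hypothesis and (8.1) give
$$|R_i-R_{i+1}|=\frac{|\Delta_z(s_i,x,s_n)|}{|\hat G(s_ix)\hat G(x)|}\le C|z-1|e^{-2\beta|x|}.$$
Also $|R_n-1|\le C|z-1|$. So $|R_1-1|\le C'|z-1|$, with $C'$ independent of $n$. On the disc where $C'|z-1|\le1-e^{-\beta}$, this closes the induction.

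Dividing (8.1) by $|\hat G(sx)\hat G(xt)|$ shows that the quotient in (3.2) equals its value at $z=1$ times $1+O(|z-1|e^{-2\beta|x|})$. This proves Step 1.

The telescoping argument following (3.2) now shows that $\theta_z$ is bounded and Lipschitz on each $\Omega_D$, uniformly in $z\in\mathbb D$. Hence $V_z$ is uniformly bounded and Lipschitz, and (6.3) holds on $\mathbb D$. Since $\zeta(r_*)<\infty$, the functions
$$f_z(h)=\sum_uW_z(h,u)G_z(u)G_z(u^{-1})$$
are holomorphic in $z$ and uniformly bounded. By (6.2), $T(r)=\sum_hw(h)f_r(h)G_r(h)^2$ for real $r<1$ in $\mathbb D$.

**Step 2: a transfer operator.** We use an automatic structure, as in [GL]. Identify $\Gamma$ with the language $\mathcal W$ of shortlex geodesic words. This language is closed under subwords and is regular [E+]. Hence we can assign to each $x\in\mathcal W$ one of finitely many *states*, in such a way that the state of $x$ determines $\pi(x)$, the letters $s$ with $sx\in\mathcal W$, and the states of these words $sx$.

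Let $\vartheta=e^{-\alpha/2}$, and let $k(x,x')$ be the length of the longest common prefix of $x$ and $x'$. Let $\mathcal B$ be the Banach space of functions on $\mathcal W$ with norm
$$\|\psi\|_{\mathcal B}=\|\psi\|_\infty+\sup\vartheta^{-k(x,x')}|\psi(x)-\psi(x')|,$$
where the supremum is over pairs with the same state. Its unit ball is relatively compact for $\|\cdot\|_\infty$. Define
$$\mathcal L_z\psi(x)=\sum_{s:\,sx\in\mathcal W}\Big(\frac{G_z(sx)}{G_z(x)}\Big)^2\psi(sx).$$
The weights equal $(\theta_z(s^{-1},x)G_z(s))^2$. They are pointwise holomorphic in $z$ and uniformly bounded in $\mathcal B$. So $\mathcal L_z$ is a holomorphic family of bounded operators on $\mathcal B$.

For real $r\le1$ in $\mathbb D$, (3.3), Lemma 2.2 and the bound $G_r(p)\le r^{|p|}G(p)$ give
$$\|\mathcal L_r^n1\|_\infty\le C\sum_{|p|=n}G_r(p)^2\le Cr^{2n}.\tag{8.2}$$
Prepending $n$ letters increases $k(x,x')$ by $n$. Consequently
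$$\|\mathcal L_1^n\psi\|_{\mathcal B}\le C\vartheta^n\|\psi\|_{\mathcal B}+C_n\|\psi\|_\infty.$$
By Hennion's theorem [He], this inequality and the compactness above imply that the essential spectral radius of $\mathcal L_1$ is at most $\vartheta$. Thus $1-\mathcal L_z$ is Fredholm of index $0$ for $z$ near $1$.

For real $r<1$ near $1$, the operator $1-\mathcal L_r$ is injective by (8.2), hence invertible. Its inverse is $\psi\mapsto\sum_n\mathcal L_r^n\psi$, the series converging uniformly. By the analytic Fredholm theorem, $(1-\mathcal L_z)^{-1}$ is meromorphic near $1$.

**Step 3: expressing $T$ through the resolvent.** By (6.3), $|f_z(h)-f_z(h')|\le C\vartheta^{2k}$ whenever $h$ and $h'$ share their first $k$ letters and their last $k$ letters.

For $|h|\ge k$, let $[h]_k$ be the shortlex-least word of $\mathcal W$ with the same first $k$ and last $k$ letters as $h$. Since $[h]_{|h|}=h$,
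$$f_z(h)=f_z(e)+\sum_{k=1}^{|h|}\big(f_z([h]_k)-f_z([h]_{k-1})\big).$$
The $k$-th term, counting $f_z(e)$ as the term $k=0$, is $O(\vartheta^{2k})$. It depends only on the prefix $p$ and the suffix $t$ of $h$ of length $k$. Call it $b_z(p,t)$, and set $b_z(p,t)=0$ for pairs that do not occur.

For $t\in\mathcal W$, define $\psi_{z,t}(x)=w(x)b_z(p,t)$, where $p$ is the prefix of $x$ of length $|t|$. Set $\psi_{z,t}(x)=0$ if $|x|<|t|$. Then $\|\psi_{z,t}\|_{\mathcal B}\le C\vartheta^{|t|}$, the map $z\mapsto\psi_{z,t}$ is holomorphic, and $w(h)f_z(h)$ is the sum of $\psi_{z,t}(h)$ over all suffixes $t$ of $h$. Hence, for real $z<1$ near $1$,
$$T(z)=\sum_{t\in\mathcal W}G_z(t)^2\,\big((1-\mathcal L_z)^{-1}\psi_{z,t}\big)(t).$$
By Lemma 2.2 and (3.5), the series $\sum_t|G_z(t)|^2\vartheta^{|t|}$ converges uniformly near $1$. So the right side is meromorphic near $1$, and by the identity theorem it extends $T$. This completes the proof of Theorem 1. ∎
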